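\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Compactness of $\lambda$-Surfaces]{A Short Proof of the Compactness of $\lambda$-Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's compactness theorem for embedded $\lambda$-surfaces in $\R^3$ with bounded $\lambda$, genus and area growth. The Gauss--Bonnet formula on a spherical shell splits the surfaces into pieces to which Allard's theorem applies. This bounds the curvature and removes the singularities in one step. A two-point maximum principle then bounds the number of sheets. No Choi--Schoen estimate, blow-up, foliation or Jacobi field is needed.
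\end{abstract}

\maketitle

\section{Introduction}

A surface in $\R^3$ with unit normal $\n$ and mean curvature $H=\dv\n$ is a {\bf $\lambda$-surface} if
\begin{equation}\label{eq:lambda}
H=\frac{\langle x,\n\rangle}{2}+\lambda .
\end{equation}
These are the surfaces of constant mean curvature for the weight $e^{-|x|^2/4}$. Reversing $\n$ changes the sign of $\lambda$. For $\lambda=0$ they are the self-shrinkers of mean curvature flow.

We give a new proof of the following theorem of Sun \cite[Theorem 1.1]{Sun}.

\begin{theorem}\label{main}
Fix $g\ge0$ and $\Lambda\ge0$. Let $\Sigma_i\subset\R^3$ be smooth complete embedded $\lambda_i$-surfaces without boundary, of genus at most $g$, with $|\lambda_i|\le\Lambda$ and
\begin{equation}\label{eq:area}
\area(\Sigma_i\cap B_R(p))\le C(p)R^2\qquad\text{for all }p\in\R^3,\ R>0 .
\end{equation}
After passing to a subsequence, $\lambda_i\to\lambda$ and there is a locally finite set $\mc S\subset\R^3$ such that one of the following holds.
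\begin{enumerate}
\item There is a nonempty complete smooth self-touching immersed $\lambda$-surface $\Sigma$ such that $\Sigma_i\to\Sigma$ smoothly, with multiplicity one, on compact subsets of $\R^3\setminus\mc S$. Every point of $\mc S$ is a neck pinching point of $\Sigma$.
\item $\lambda=0$, and there is a nonempty complete smooth connected embedded self-shrinker $\Sigma$ such that $\Sigma_i\to\Sigma$ with multiplicity two, as varifolds in $\R^3$ and smoothly on compact subsets of $\R^3\setminus\mc S$.
\end{enumerate}
\end{theorem}

An immersed surface is {\bf self-touching} if near each non-embedded point it consists of two graphs $u_1\ge u_2$ over a common tangent plane. Such a point $p$ is a {\bf neck pinching point} if, for every small $\rho>0$, the surface $\Sigma_i\cap B_\rho(p)$ is connected for all large $i$. In particular, it splits into graphs over the two disks for only finitely many $i$, which is the definition in \cite{Sun}. Smooth convergence with multiplicity $m$ means that locally $\Sigma_i$ consists of $m$ graphs over each disk of $\Sigma$, and that the graph functions tend to zero in every $C^k$. The genus bound is used only to bound the total genus of compact subsurfaces.

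\subsection{Compactness Theorems}
Theorem \ref{main} descends from the work of Choi--Schoen \cite{CS}, White \cite{W87} and Colding--Minicozzi \cite{CM}, who treated the case $\lambda_i=0$. Sun's proof has three stages. First, a Simons inequality and a mean value inequality bound the curvature away from isolated points. Next, blow-up arguments and a local foliation show that these points are removable. Finally, extra sheets produce a positive Jacobi field, which is extended across the points by a second foliation and excluded by a spectral argument. White's concise treatment of minimal surfaces \cite{W18} also rests on a curvature estimate, a separate removable singularity theorem and a Jacobi field.

Closest to our construction of the limit is Ilmanen's \cite{I1,I2}. We take from him the local Gauss--Bonnet estimate, which we reprove in Lemma \ref{total}, and the idea of applying Allard's theorem to one component at a time. He controls the components with Simon's graphical decomposition lemma \cite{S93}, which we do not need.

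\subsection{Idea of the Proof}
Around any point, singular or not, there is a shell with fixed outer radius and shrinking inner radius in which $\Sigma_i$ has little total curvature. For well chosen radii, each boundary curve is close to a great circle. If a component $E$ in the shell has $a$ outer and $b$ inner boundary curves, Gauss--Bonnet gives
\[
a-b=\chi(E)\le 2-a-b .
\]
The inner curves cancel, so $a\le1$. Hence $E$ has at most about the area of one flat disk, and Allard's theorem shows that its limit is smooth, \emph{including at the center}. This replaces the first two stages. For an earlier use of Gauss--Bonnet to bound area ratios, see \cite{EWW}.

The third stage is replaced by a maximum principle for the distance between two sheets, with an explicit barrier. The computation is a weighted form of Frankel's \cite{F}, in the spirit of Ilmanen's localized avoidance principle \cite[Appendix C]{CCMS}. The logarithm in the barrier plays the role of the usual logarithmic cutoff. As in \cite{Sun}, the bound on the multiplicity comes from comparing sheets with the same orientation.

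The outside results we use are the Gauss--Bonnet and Fenchel theorems, Schauder estimates, the strong maximum principle, and the standard varifold facts in Theorem \ref{allard}.

\subsection{Organization of the Paper}
Section \ref{sec:distance} contains the maximum principle. Section \ref{sec:compact} constructs the limit and proves Theorem \ref{main}.

\section{Distance Between Sheets}\label{sec:distance}

Let $\mc L=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$ be the drift Laplacian of a $\lambda$-surface. For a function $f$ on $\R^3$, equation \eqref{eq:lambda} gives
\begin{equation}\label{eq:ambient}
\mc Lf=\tr_{T}D^2f-\big\langle \tfrac12x+\lambda\n,Df\big\rangle ,
\end{equation}
where the trace is over the tangent plane. In particular $\mc L|x|^2=4-|x|^2-2\lambda\langle x,\n\rangle$. So if $|\lambda|\le\Lambda$ and $R^2\ge24+6\Lambda^2$, the function $\psi_R=R^2-|x|^2$ satisfies
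\begin{equation}\label{eq:psi}
\big(\mc L+\tfrac14\big)\psi_R=\tfrac14R^2-4+\tfrac34|x|^2+2\lambda\langle x,\n\rangle\ge2 .
\end{equation}

\subsection{A Two-Point Inequality}

\begin{lemma}\label{twopoint}
Let $M$ and $N$ be $\lambda$-surfaces with the same $\lambda$, not necessarily complete. Let $\phi>0$ be smooth on $M$ and put $u=\phi^2$. Suppose that $|x'-y'|\ge u(x')$ for all $(x',y')\in M\times N$, with equality at $(x,y)$. If
\[
\langle\n_M(x),\n_N(y)\rangle\ge0\qquad\text{and}\qquad |\nabla u|^2+|\lambda|u\le\tfrac12\ \text{ at }x,
\]
then $(\mc L+\frac14)\phi\le0$ at $x$.
\end{lemma}

\begin{proof}
Let $\theta\in[0,\pi/2]$ be the angle between the two normals. The function $F=\frac12|x'-y'|^2-\frac12u(x')^2$ has a minimum at $(x,y)$. Hence $x-y=\pm u\,\n_N$, and the projection of $x-y$ to $T_xM$ is $u\nabla u$. In particular $|\nabla u|=\sin\theta$.

Choose orthonormal bases $v_1,v_2$ of $T_xM$ and $w_1,w_2$ of $T_yN$ with $v_1=w_1$ and $\langle v_2,w_2\rangle=\cos\theta$. Adding the second derivatives of $F$ along the geodesics of $M\times N$ with velocities $(v_j,w_j)$, we get
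\[
0\le2(1-\cos\theta)+\langle x-y,\,H_N\n_N-H_M\n_M\rangle-u\Delta u-\sin^2\theta .
\]
By \eqref{eq:lambda} and the first order conditions, the inner product equals
\[
-\tfrac12u^2+\tfrac12u\langle x,\nabla u\rangle\pm\lambda u(1-\cos\theta).
\]
Since $1-\cos\theta\le\sin^2\theta=|\nabla u|^2$, it follows that
\[
u\big(\mc Lu+\tfrac12u\big)\le(1-\cos\theta)\big(1-\cos\theta+|\lambda|u\big)\le\tfrac12|\nabla u|^2 .
\]
The left side equals $2\phi^3(\mc L+\frac14)\phi+\frac12|\nabla u|^2$.
\end{proof}

The first consequence is the known Frankel property; see \cite[Corollary C.4]{CCMS} and \cite{CM23}.

\begin{corollary}\label{frankel}
A properly embedded self-shrinker in $\R^3$ is connected.
\end{corollary}

\begin{proof}
Suppose $M$ and $N$ are distinct components. For large $R$, the ratio $|x-y|/\psi_R(x)^2$ has a positive minimum $c$ on $(M\cap B_R)\times N$. Testing with a fixed pair gives $c=O(R^{-4})$, so $|\nabla(c\psi_R^2)|\le4cR^3\to0$ on $M\cap B_R$. Since $\lambda=0$, we may orient $M$ and $N$ freely near the minimizing pair. Lemma \ref{twopoint} with $\phi=\sqrt c\,\psi_R$ then contradicts \eqref{eq:psi}.
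\end{proof}

\subsection{Sheets with the Same Orientation}

\begin{proposition}\label{parallel}
Let $\Sigma_i$ be properly embedded $\lambda_i$-surfaces in $\R^3$ with $|\lambda_i|\le\Lambda$. Suppose their second fundamental forms $A$ are uniformly bounded on compact subsets of $\R^3\setminus P$, where $P$ is locally finite. If $x_i,y_i\in\Sigma_i$ converge to the same point $q\notin P$ and $\langle\n(x_i),\n(y_i)\rangle\ge0$, then the intrinsic distance $d_i(x_i,y_i)$ tends to $0$.
\end{proposition}

\begin{proof}
We first modify $\psi_R$ so that it is negative near $P$. Fix $R>|q|$ as in \eqref{eq:psi}. For $p\in P\cap\overline B_R$, write $r=|x-p|$ and set
\[
G_p=\log r+\alpha r-\beta,\qquad \alpha=\tfrac12R+\Lambda+\tfrac14,\qquad\beta=\log(2R)+2\alpha R .
\]
Then $G_p\le0$ on $\overline B_R$. On every plane, the trace of $D^2\log r$ is at least $0$ and that of $D^2r$ is at least $1/r$. So \eqref{eq:ambient} gives, on $\Sigma_i\cap\overline B_R\setminus\{p\}$,
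\[
\big(\mc L+\tfrac14\big)G_p\ge\frac\alpha r-\Big(\alpha-\frac14\Big)\Big(\frac1r+\alpha\Big)+\frac{\log r-\beta}4\ge-\alpha^2-\frac\beta4 ,
\]
because $1/r+\log r\ge0$. Hence for a small fixed $\tau>0$ the function $\psi=\psi_R+\tau\sum_pG_p$ satisfies $\psi(q)>0$ and
\begin{equation}\label{eq:barrier}
\big(\mc L+\tfrac14\big)\psi\ge1\quad\text{on }\Sigma_i\cap U,\qquad U=\{x\in B_R\setminus P:\psi(x)>0\}.
\end{equation}
The set $\overline U$ is compact and misses $P$, and $\psi=0$ on $\partial U$.

Suppose that $d_i(x_i,y_i)\ge\sigma>0$ along a subsequence. Decreasing $\sigma$, we may assume $|A|\le1/\sigma$ within distance $2\sigma$ of $\overline U$. Let $c_i$ be the infimum of $|x-y|/\psi(x)^2$ over $x\in\Sigma_i\cap U$ and $y\in\Sigma_i$ with
\begin{equation}\label{eq:constraints}
d_i(x,y)\ge\sigma,\qquad\langle\n(x),\n(y)\rangle\ge0 .
\end{equation}
Since $\Sigma_i$ is properly embedded, $|x-y|$ has a positive lower bound on these pairs for each $i$. So $c_i$ is positive and is attained at some pair $(x,y)$. Testing with $(x_i,y_i)$ shows that $c_i\to0$, and hence $|x-y|\to0$.

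For large $i$, both inequalities in \eqref{eq:constraints} are strict at $(x,y)$. Indeed, $d_i(x,y)=\sigma$ would give $|x-y|\ge\sigma/2$ by the curvature bound. Also, the intrinsic disks of radius $\sigma/3$ about $x$ and $y$ are disjoint and have bounded curvature. The angle between their tangent planes at $x$ and $y$ must tend to $0$, since otherwise they would cross.

Thus Lemma \ref{twopoint} applies, for large $i$, to small neighborhoods of $x$ and $y$ in $\Sigma_i$ with $\phi=\sqrt{c_i}\,\psi$. This contradicts \eqref{eq:barrier}.
\end{proof}

\section{Compactness}\label{sec:compact}

From now on $\Sigma_i$ is as in Theorem \ref{main}. By \eqref{eq:lambda}, the mean curvatures are locally uniformly bounded. If $|H|\le h$ on the intrinsic unit ball about $x_0$, integrating $\dv(x-x_0)=2$ shows that the area $a(t)$ of the concentric ball of radius $t$ satisfies $2a\le ta'+hta$. Hence $a(1)\ge\pi e^{-h}$. By \eqref{eq:area} and completeness, each $\Sigma_i$ is therefore properly embedded.

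We use the following facts about $2$-varifolds in $\R^3$; see \cite{A} and \cite[\S\S17, 24, 42]{S83}.

\begin{theorem}[Allard]\label{allard}\
\begin{enumerate}[label=(\roman*)]
\item Integral varifolds with locally uniformly bounded mass and first variation subconverge to an integral varifold.
\item If an integral varifold $V$ in $\R^3$ has locally bounded mean curvature, then $\int_{0<|x-p|<1}|(x-p)^\perp|^2\,|x-p|^{-4}\,dV<\infty$ for every $p$.
\item There is $\delta\in(0,1)$ such that an integral varifold in $B_\rho(p)$ with mass at most $(1+\delta)\pi\rho^2$ and $|H|\le\delta/\rho$ is, in $B_{\delta\rho}(p)$, a properly embedded $C^{1,1/2}$ surface of multiplicity one, possibly empty.
\item If properly embedded $\lambda_i$-surfaces in an open set, with $|\lambda_i|\le\Lambda$, converge as varifolds to an embedded $C^1$ surface of multiplicity one, then they converge smoothly.
\end{enumerate}
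\end{theorem}

Here (ii) is part of the monotonicity formula, (iii) is the regularity theorem applied at each point of the support, and (iv) is the regularity theorem followed by Schauder estimates.

\subsection{Curvature of Spherical Slices}
Let $M$ be one of the $\Sigma_i$. Fix $p\in\R^3$ and write
\[
z=x-p,\qquad r=|z|,\qquad w=|A|+|z^\perp|/r^2 .
\]
For a regular value $t$ of $r$ on $M$, the slice $\Gamma_t=M\cap\{r=t\}$ is a finite union of simple closed curves. Let $\kappa$ be its geodesic curvature in the sphere, and $k_g$ its geodesic curvature as the boundary of $M\cap\{r\le t\}$. For a union $\gamma$ of components of $\Gamma_t$, let $|\gamma|$ be its length and put
\[
\mc E(\gamma)=\int_\gamma\frac{w}{|\nabla r|}.
\]

\begin{lemma}\label{slice}
On $\Gamma_t$ we have $|\kappa|\le w/|\nabla r|$. If $\gamma$ is a component with $\mc E=\mc E(\gamma)\le\frac12$, then
\[
\Big|\frac{|\gamma|}t-2\pi\Big|\le4\pi\mc E,\qquad\Big|\int_\gamma k_g-2\pi\Big|\le15\,\mc E .
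\]
\end{lemma}

\begin{proof}
The statement is scale invariant, so let $t=1$. Let $T$ be the unit tangent of $\Gamma_t$ and $\nu=z\times T$. Then $T'=-z+\kappa\nu$ and $\nu'=-\kappa T$. Since $|\langle T',\n\rangle|\le|A|$ and $|\langle\nu,\n\rangle|=|\nabla r|$, we get $|\kappa|\le w/|\nabla r|$. Pairing $-T'$ with the outer conormal $\nabla r/|\nabla r|$ gives
\begin{equation}\label{eq:kg}
|k_g-1|\le|\kappa|+1-|\nabla r|\le|\kappa|+|z^\perp|\le2w/|\nabla r| .
\end{equation}

Choose coordinates so that $\nu=e_3$ at one point of $\gamma$. Along $\gamma$ we then have $|\nu-e_3|\le\mc E$ and $|z_3|=|\langle z,e_3-\nu\rangle|\le\mc E$. The longitude $\vartheta$ therefore satisfies
\[
1-\mc E\le\vartheta'=\frac{\nu_3}{1-z_3^2}\le\frac1{1-\mc E^2},
\]
so $\vartheta:\gamma\to S^1$ is a covering map. As $\gamma$ is embedded, taking the highest point of each fiber defines a continuous section, so the degree is one. Thus $2\pi(1-\mc E^2)\le|\gamma|\le2\pi/(1-\mc E)$. This gives the length estimate, and \eqref{eq:kg} gives the other one.
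\end{proof}

\begin{lemma}[Ilmanen]\label{total}
For every $R>0$,
\[
\int_{M\cap B_R(p)}|A|^2\le16\pi g+2\int_{M\cap B_{2R}(p)}\big(H^2+48R^{-2}\big).
\]
\end{lemma}

\begin{proof}
Let $t\in(R,2R)$ be a regular value. The curvature $k$ of $\Gamma_t$ in $\R^3$ satisfies $|k_g|\le k\le|\kappa|+1/t\le(|A|+2/R)/|\nabla r|$. By Fenchel's theorem, $\Gamma_t$ has at most $\frac1{2\pi}\int k$ components, so $2\pi\chi(M\cap\{r\le t\})\ge-4\pi g-\int k$. With $K$ the Gauss curvature, Gauss--Bonnet gives
\[
-\int_{M\cap\{r\le t\}}K\le4\pi g+2\int_{\Gamma_t}\frac{|A|+2/R}{|\nabla r|}.
\]
Let $\zeta(t)=\min\{1,(2-t/R)_+\}$. Multiply by $2\zeta(t)/R$, integrate over $(R,2R)$, and use the coarea formula and $|A|^2=H^2-2K$. With $\zeta=\zeta(r)$, the result is
\[
\int_M\zeta^2|A|^2\le8\pi g+\int_M\zeta^2H^2+\frac8R\int_M\zeta\Big(|A|+\frac2R\Big).
\]
Now use $8\zeta|A|/R\le\frac12\zeta^2|A|^2+32/R^2$ on the support of $\zeta$.
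\end{proof}

By Lemma \ref{total} and Theorem \ref{allard}(i), we may pass to a subsequence such that $\lambda_i\to\lambda$, the measures $|A|^2\,d\area$ on $\Sigma_i$ converge to a Radon measure $\mu$, and $\Sigma_i$ converges to an integral varifold $V$ with locally bounded mean curvature.

\subsection{Splitting and Removal of Singularities}

\begin{proposition}\label{split}
Every $p\in\R^3$ is the center of an open ball $B$, of radius less than $1$, with the following property. Every subsequence has a further subsequence for which there are $s_i\to0$ and an integer $m\ge0$ such that:
\begin{enumerate}
\item $\Sigma_i\cap B\setminus\overline B_{s_i}(p)$ is a disjoint union of relatively closed surfaces $E_i^1,\dots,E_i^m$;
\item each $E_i^j$, with its normal, converges smoothly and with multiplicity one in $B\setminus\{p\}$ to a $\lambda$-surface $D^j$, possibly empty, which is smooth and properly embedded in all of $B$.
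\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ bound $|H|$ on all $\Sigma_i\cap B_1(p)$. Below, $C$ denotes constants depending only on $C(p)$, and $\eps>0$ is small in terms of $C(p)$ and $\delta$.

\smallskip\noindent\emph{Step 1: choice of the shell.}
By Theorem \ref{allard}(ii), the measure $\mu+|z^\perp|^2r^{-4}\|V\|$ is finite on $\{0<r<1\}$. Choose $r_0<\frac12$ with $hr_0\le\eps$ so that its mass on $\{0<r\le2r_0\}$ is less than $\eps^2/2$. Put $B=B_{\delta r_0}(p)$, which does not depend on the subsequence. By the convergence to $\mu$ and $V$ on compact shells, there are $t_i\to0$ such that, for large $i$,
\begin{equation}\label{eq:small}
\int_{\Sigma_i\cap\{t_i\le r\le2r_0\}}w^2\le\eps^2 .
\end{equation}
For $t=t_i$ or $t=r_0$, the coarea formula, Cauchy--Schwarz and \eqref{eq:area} give
\[
\int_t^{2t}\Big(\mc E(\Gamma_s)+\frac\eps t|\Gamma_s|\Big)ds\le\int_{\Sigma_i\cap\{t\le r\le2t\}}\Big(w+\frac\eps t\Big)\le C\eps t .
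\]
So there are regular values $s_i\in(t_i,2t_i)$ and $\rho_i\in(r_0,2r_0)$ with
\begin{equation}\label{eq:good}
\mc E(\Gamma_s)\le C\eps,\qquad|\Gamma_s|\le Cs\qquad\text{for }s=s_i\text{ and }s=\rho_i .
\end{equation}

\smallskip\noindent\emph{Step 2: area of a component.}
Let $E$ be a component of $\Sigma_i\cap\{s_i\le r\le\rho_i\}$, with $a$ boundary curves on the outer sphere and $b$ on the inner one. By Lemma \ref{slice}, these contribute $2\pi a$ and $-2\pi b$ to the Gauss--Bonnet formula for $E$, with total error at most $15\,\mc E(\Gamma_{s_i})+15\,\mc E(\Gamma_{\rho_i})\le C\eps$. Also $\int_E|K|\le\eps^2$ by \eqref{eq:small}. Hence
\[
2\pi(a-b)-C\eps\le2\pi\chi(E)\le2\pi(2-a-b),
\]
and so $a\le1$. Next integrate $\dv_Ez=2$ over $E$. The inner boundary contributes a nonpositive term, so Lemma \ref{slice} gives
\[
(2-h\rho_i)\area(E)\le\rho_i\,|\partial E\cap\Gamma_{\rho_i}|\le a\,(2\pi+C\eps)\rho_i^2 .
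\]
Therefore $a=1$ and $\area(E)\le(1+\delta)\pi\rho_i^2$. Each outer curve has length at least $\pi\rho_i$, so by \eqref{eq:good} there are at most $C$ components.

\smallskip\noindent\emph{Step 3: the limit.}
Pass to a subsequence so that there are exactly $m$ components and $\rho_i\to\rho\in[r_0,2r_0]$. For a vector field $X$ compactly supported in $B_\rho(p)$ and large $i$, each component satisfies
\[
\Big|\int_E\dv_EX\Big|\le h\int_E|X|+Cs_i\sup|X| .
\]
Along a further subsequence, the $j$-th component thus converges to an integral varifold with $|H|\le h\le\delta/\rho$ in the whole ball $B_\rho(p)$, and with mass at most $(1+\delta)\pi\rho^2$. By Theorem \ref{allard}(iii), in $B$ this varifold is a $C^{1,1/2}$ surface $D^j$ of multiplicity one.

Let $E_i^j$ be the part of the $j$-th component in $B\setminus\overline B_{s_i}(p)$. By Theorem \ref{allard}(iv), $E_i^j\to D^j$ smoothly in $B\setminus\{p\}$, and along a subsequence the normals converge too. If $p\in D^j$, then near $p$ the surface $D^j$ is a $C^{1,1/2}$ graph solving \eqref{eq:lambda} on a punctured disk. Its gradient is bounded, so it solves the equation weakly on the whole disk, and it is smooth by Schauder theory.
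\end{proof}

\subsection{Smooth Convergence Away from Necks}
Cover $\R^3$ by a locally finite family of the balls in Proposition \ref{split}, and let $P$ be the locally finite set of their centers. Pass to a diagonal subsequence for which the proposition holds in every ball of the cover. Then the curvatures of $\Sigma_i$ are uniformly bounded on compact subsets of $\R^3\setminus P$.

Given $q\in\R^3$, choose a ball of the cover containing $q$, centered at $q$ if $q\in P$. The {\bf sheets} at $q$ are those oriented surfaces $D^j$ of this ball that contain $q$.

\begin{lemma}\label{sheets}
There are at most two sheets at $q$. If there are two, they have opposite normals at $q$, and near $q$ they are graphs $u_1\ge u_2$ over a common tangent plane. If also $\lambda=0$, then $u_1=u_2$ near $q$.
\end{lemma}

\begin{proof}
Let $D^j$ and $D^k$ be sheets at $q$, with $j\ne k$. They are tangent at $q$. Otherwise they would cross along a curve, and the disjoint surfaces $E_i^j$ and $E_i^k$ would meet. Write the sheets as graphs over a small disk about $q$. Over each compact annulus about $q$ in this disk, $E_i^j$ and $E_i^k$ are disjoint graphs for large $i$. So the difference of the limit graphs does not change sign.

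If the normals agree at $q$, or if $\lambda=0$, the two graphs solve the same elliptic equation. They then coincide near $q$ by the strong maximum principle. Suppose the normals agree. Choose a point $q'\notin P$ on the common graph, and points $x_i\in E_i^j$, $y_i\in E_i^k$ tending to $q'$. Their normals have the same limit. But they lie in different components of the intersection of $\Sigma_i$ with a fixed ball about $q'$, so $d_i(x_i,y_i)$ is bounded below. This contradicts Proposition \ref{parallel}. Hence any two sheets have opposite normals, and there cannot be three.
\end{proof}

Pass to one more diagonal subsequence so that, for each $p\in P$, either the convergence to the sheets is smooth in a full neighborhood of $p$, or this fails for every subsequence. Let $\mc S\subset P$ be the set of points of the second kind.

\begin{lemma}\label{neck}
There are two sheets at each $p\in\mc S$. For every small $\rho>0$, the surface $\Sigma_i\cap B_\rho(p)$ is connected for all large $i$.
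\end{lemma}

\begin{proof}
Let $k\le2$ be the number of sheets at $p$, and let $\rho$ be small. For fixed $t<\rho$ and large $i$, the set $\Sigma_i\cap\{t\le r<\rho\}$ consists of $k$ annuli, one for each sheet. Every component of $\Sigma_i\cap B_\rho(p)$ contains one of them. Otherwise it would be a closed surface in $B_t(p)$, with $|H|\ge2/t$ where $r$ is largest, which is impossible for small $t$.

Suppose there are exactly $k$ components for infinitely many $i$. Since $\area(\Sigma_i\cap B_t(p))\le C(p)t^2$ for every $t$, each component then converges as a varifold to its own sheet with multiplicity one. By Theorem \ref{allard}(iv) the convergence is smooth near $p$, contrary to $p\in\mc S$. The only remaining possibility is that $k=2$ and there is one component for all large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\widehat\Sigma\subset\R^3\times S^2$ be the set of pairs $(q,\n)$ where $\n$ is the normal of a sheet at $q$. It is the closure of the set of limits of $(x_i,\n(x_i))$ with $x_i\in\Sigma_i$ and $\lim x_i\notin P$, so the descriptions in different balls agree. By Lemma \ref{sheets}, over a neighborhood of each point $\widehat\Sigma$ consists of at most two disjoint smooth disks. Its projection to $\R^3$ is therefore a properly immersed, hence complete, self-touching $\lambda$-surface. Away from $\mc S$, each of its disks is the smooth limit of exactly one graph in $\Sigma_i$. By \eqref{eq:area} no area concentrates at $\mc S$, so this immersed surface is also the varifold limit $V$.

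The limit is nonempty. At a point of $\Sigma_i$ closest to the origin we have $0\le\mc L|x|^2\le4-|x|^2+2\Lambda|x|$. These points are thus bounded, and the lower bound for the area of unit balls gives $V\ne0$.

If $\lambda\neq0$, two sheets with opposite normals cannot agree on an open set, since \eqref{eq:lambda} would give $\lambda=-\lambda$. So the limit has multiplicity one, and by Lemma \ref{neck} alternative (1) holds.

If $\lambda=0$, Lemma \ref{sheets} shows that the image $\Sigma$ of $\widehat\Sigma$ is a properly embedded self-shrinker, on which the number of sheets is locally constant and at most two. By Corollary \ref{frankel}, $\Sigma$ is connected, so this number is constant. If it is one, then $\mc S$ is empty by Lemma \ref{neck}, and (1) holds. If it is two, then (2) holds.
\end{proof}

\end{document}
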